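# Necessary and sufficient conditions for thermalization of non-Hermitian quantum systems via GKSL master equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Whether a non-Hermitian quantum system comes to equilibrium with a heat bath is still debated. For the Gorini-Kossakowski-Sudarshan-Lindblad master equations of the biorthogonal and right-state time evolutions, a sufficient condition is known: the off-diagonal coupling matrix is Hermitian in an eigenbasis of the system. We prove converses for both evolutions, allowing degenerate levels, degenerate level spacings and sparse irreducible couplings. Under the right-state evolution every normalized state converges, and the limit obeys Boltzmann statistics on a temperature interval if and only if the condition holds. Under the biorthogonal evolution a system on its own needs only a weaker inequality. However, any violation of the condition produces an exponential instability at high temperature once a suitable Hermitian probe shares the bath. Almost every coupling violates the condition. We illustrate the results with a qubit and a non-Hermitian Ising chain.

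---

A finite Hermitian system that is weakly coupled to a heat bath follows a Gorini-Kossakowski-Sudarshan-Lindblad (GKSL) master equation, and relaxes to the Gibbs state when its jump operators are irreducible [1,2]. The situation is less clear for non-Hermitian Hamiltonians. Even the eigenstate thermalization hypothesis (ETH) has been found to hold in a modified form [3] or to fail [4], depending on which eigenstates are used. The same choice appears in the dynamics. The biorthogonal time evolution (BTE) is $\rho(t)=e^{-iHt}\rho(0)e^{iHt}$, and the right-state time evolution (RTE) is $\rho(t)=e^{-iHt}\rho(0)e^{iH^\dagger t}$.

Thermal steady states under RTE were studied in Refs. [5,6]. Cao and Kou [6] call a system stable when a similarity transformation of the system makes the total Hamiltonian Hermitian. They identify this with the existence of a common metric, in the sense of Ref. [7], and obtain the equilibrium state from ETH. They also argue that the steady state otherwise depends on details of the bath. Mao, Zhong, Lin, Wang and Hu [8] derived GKSL equations for both evolutions and found a sufficient condition for thermalization. They assume non-degenerate levels, a coupling matrix without zeros and, under RTE, a diagonal initial state. They leave open what happens in general when the condition fails. More recent work treats the Kubo-Martin-Schwinger property of non-Hermitian Gibbs functionals [9] and the stationary states of post-selected dynamics [10].

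In this work, we show that the condition of Ref. [8], with the normalization of the eigenstates left free, is equivalent to each of four dynamical properties of the master equations. The condition itself is known [6–8]; what is new is that the dynamics forces it. We also prove convergence under RTE from arbitrary initial states, and find the weaker condition that governs a lone system under BTE.

*GKSL master equations.* Let $H_{\rm s}$ be diagonalizable with real spectrum, in dimension $d\ge2$. Finitely many Hermitian operators $A_\ell$ couple it to independent bosonic baths at a common temperature $T=1/\beta\in(0,\infty)$. We label the channels by $j=(\ell,\omega)$ with $\omega_j=\omega\neq0$, and write $\bar j=(\ell,-\omega)$. With $P_e$ the spectral projectors of $H_{\rm s}$, the jump operators and rates are

$$A_j=\sum_{e'-e=\omega}P_eA_\ell P_{e'},\qquad \gamma_j=\gamma_\ell(\omega)=\frac{I_\ell(|\omega|)}{|1-e^{-\beta\omega}|}.\tag{1}$$

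The spectral densities $I_\ell$ are positive on $(0,\infty)$ and independent of $T$. We study the equations of Ref. [8], which omit the Lamb shift and the zero-frequency terms. Under BTE,

$$\dot\rho_{\rm s}=-i[H_{\rm s},\rho_{\rm s}]+\sum_j\gamma_j\Big(A_j\rho_{\rm s}A_{\bar j}-\tfrac12\{A_{\bar j}A_j,\rho_{\rm s}\}\Big),\tag{2}$$

and under RTE,

$$\dot\rho_{\rm s}=-i(H_{\rm s}\rho_{\rm s}-\rho_{\rm s}H_{\rm s}^\dagger)+\sum_j\gamma_j\Big(A_j\rho_{\rm s}A_j^\dagger-\tfrac12A_{\bar j}A_j\rho_{\rm s}-\tfrac12\rho_{\rm s}(A_{\bar j}A_j)^\dagger\Big).\tag{3}$$

We assume *irreducibility*: no nonzero proper subspace is invariant under $H_{\rm s}$ and all $A_j$. The assumptions of Ref. [8] imply this.

A *frame* is an invertible matrix $R$ of right eigenstates with any normalization, so that $E=R^{-1}H_{\rm s}R$ is diagonal with entries $e_1\le\dots\le e_d$. Put $a_j=R^{-1}A_jR$ and $\chi=e^{-\beta E}/{\rm tr}\,e^{-\beta E}$. The Boltzmann biorthogonal statistics (BBS) and the Boltzmann right-eigenstate statistics (BRS) are

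$$\bar\rho^{\rm lr}=R\chi R^{-1},\qquad \bar\rho^{\rm rr}=\frac{R\chi R^\dagger}{{\rm tr}\,R\chi R^\dagger}.\tag{4}$$

Only BRS depends on the frame. Reference [8] uses columns of unit norm.

*Thermalization condition.* The condition in question is

$$a_{\bar j}=a_j^\dagger\quad\text{for all } j.\tag{5}$$

For non-degenerate levels it reads $\mathbb A^\ell_{mn}=(\mathbb A^\ell_{nm})^*$ for $m\ne n$, where $\mathbb A^\ell_{mn}=\langle m_{\rm L}|A_\ell|n_{\rm R}\rangle$.

A system in thermal equilibrium should tolerate a thermometer in the same bath. We therefore define a *probe* as a finite irreducible system with a Hermitian Hamiltonian $H_{\rm p}$ and Hermitian couplings $C_\ell$. A probe thermalizes on its own. System and probe together obey Eq. (2) with

$$H_{\rm s}\to H_{\rm s}\otimes1+1\otimes H_{\rm p},\qquad A_\ell\to A_\ell\otimes1+1\otimes C_\ell.\tag{6}$$

There is no direct interaction between them. Further copies of the system are added in the same way. A *growing mode* is an eigenvalue of the generator with positive real part.

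Our main result is that, for any fixed spectral densities, **the following five statements are equivalent.**

- **(i)** Equation (5) holds in some frame.
- **(ii)** Under RTE, the normalized long-term state is the BRS of one fixed frame throughout some open interval of temperatures.
- **(iii)** Under RTE, ${\rm tr}\,\rho_{\rm s}(t)$ stays bounded for one initial density matrix at one temperature.
- **(iv)** Under BTE, the system together with any probe has no growing mode at any temperature.
- **(v)** There is one temperature at which, under BTE, $d$ copies of the system together with any probe have no growing mode.

The frames in (i) and (ii) are the same. If the statements hold, every initial density matrix relaxes exponentially to BBS under BTE and, after normalization, to BRS under RTE, at every temperature. If they fail, a probe with at most $2d^2-1$ levels destabilizes a single copy of the system at all sufficiently high temperatures. All proofs are in the Supplementary Material.

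*Boltzmann biorthogonal statistics.* BBS is always stationary under Eq. (2), so the question is whether it attracts. For a lone system, less than Eq. (5) is needed. Suppose that in some frame

$$a_{\bar j}=z_ja_j^\dagger,\qquad{\rm Re}\,z_j>0,\qquad\text{for all }j\text{ with }\omega_j>0.\tag{7}$$

Then every initial state relaxes to BBS, for all spectral densities and temperatures and with any degeneracies. Equation (5) is the case $z_j=1$.

This bound on the $z_j$ is sharp. Let the levels be non-degenerate, put $\kappa^\ell_{mn}=\mathbb A^\ell_{mn}\mathbb A^\ell_{nm}$, and exclude the boundary case in which some ${\rm Re}\,\kappa^\ell_{mn}$ with $m\ne n$ vanishes. Then

$${\rm Re}\,\kappa^\ell_{mn}>0\quad\text{for all }\ell\text{ and }m\ne n\tag{8}$$

holds if and only if, for every choice of spectral densities, the system thermalizes at all sufficiently low temperatures. If the level spacings are also non-degenerate, Eq. (8) is necessary and sufficient for thermalization with all spectral densities at all temperatures.

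Equation (8) defines an open set of couplings, so it includes many systems that violate Eq. (5). Such a system and its probe each thermalize separately, yet become unstable in a common bath. The relation between Eqs. (8) and (5) resembles that between passivity and complete passivity [11].

*Boltzmann right-eigenstate statistics.* Under RTE the normalized state converges whether or not Eq. (5) holds. At each temperature there are a frame $R_\beta$ and a number $\lambda$ such that, for every initial density matrix,

$$e^{-\lambda t}\rho_{\rm s}(t)\to c_0\,R_\beta\chi R_\beta^\dagger\tag{9}$$

exponentially fast, where only $c_0>0$ depends on the initial state. Thus the off-diagonal terms in this frame always disappear after normalization. In the same frame, the growth rate is

$$\lambda=\frac12\sum_j\gamma_j\,{\rm tr}\big[\chi\,(a_j-a_{\bar j}^\dagger)^\dagger(a_j-a_{\bar j}^\dagger)\big]\ge0,\tag{10}$$

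which is the squared violation of Eq. (5).

At a single temperature, any positive weights can be absorbed into $R_\beta$. Boltzmann statistics therefore has content only when one frame serves a range of temperatures, as in (ii). In particular, with self-normalized eigenstates, the condition of Ref. [8] is necessary as well as sufficient for the BRS of that work on a temperature interval.

*A qubit.* Take $H_{\rm s}=h_x\sigma^x-ih_y\sigma^y$ with $|h_y|<|h_x|$, and $A=\mathbf n\cdot\boldsymbol\sigma$ with a real unit vector $\mathbf n$. There is a single parameter

$$\kappa=1-\frac{(n_xh_x-in_yh_y)^2}{h_x^2-h_y^2},\tag{11}$$

and irreducibility means $\kappa\ne0$. The lone qubit thermalizes under BTE if and only if ${\rm Re}\,\kappa>0$, whereas (i) requires $\kappa$ to be real and positive.

For example, $h_y=h_x/2$ and $\mathbf n=(1,1,0)/\sqrt2$ give $\kappa=\frac12+\frac23i$. In every such intermediate case, an ordinary resonant qubit with transverse coupling $\sqrt{{\rm Re}\,\kappa}$ is already a destabilizing probe at high temperature.

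*Non-Hermitian Ising model.* Consider the chain of Ref. [8],

$$H_{\rm s}=J\sum_{\ell=1}^{L-1}\sigma^x_\ell\sigma^x_{\ell+1}+\sum_{\ell=1}^L(ih_y\sigma^y_\ell+h_z\sigma^z_\ell),\qquad0<|h_y|<|h_z|,$$

with non-degenerate levels. The couplings $A_\ell=\sigma^x_\ell$ satisfy Eq. (5) in a suitable frame. For $A_\ell=\sigma^z_\ell$, Eq. (2) has a growing mode even without a probe, for every $L$ and $T$. Its rate is at least

$$\frac{2L\,\gamma_{\min}\,h_y^2}{h_z^2-h_y^2},\tag{12}$$

where $\gamma_{\min}=\min_{\ell,\,m\neq n}\gamma_\ell(e_m-e_n)$. Reference [8] inferred from simulations that this coupling only slows the relaxation. Equation (12) shows that this cannot be true for all initial states.

*Conclusion and discussions.* Equation (5) characterizes both Boltzmann statistics under RTE and stability in a shared bath under BTE. It is also restrictive. For every non-Hermitian $H_{\rm s}$ with non-degenerate real levels, the Hermitian couplings that satisfy it in some frame have Lebesgue measure zero. Thermalization under Eq. (5) therefore does not by itself conflict with random-matrix statements about typical systems [4].

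Our results concern Eqs. (2) and (3), and do not address their microscopic derivation. With a single copy of the system we prove the instability only at high temperature; at an arbitrary temperature we use $d$ copies. For a lone system with degenerate level spacings, a gap remains between Eqs. (7) and (8) away from low temperatures.

## Supplementary Material

### I. Notation and detailed balance

A *family* $(F,y_j)$ consists of a Hermitian matrix $F$ and matrices satisfying $[F,y_j]=-\omega_jy_j$. Only finitely many $y_j$ are nonzero. A *gauge transformation* is $y_j\to S^{-1}y_jS$ with $S$ invertible and $[S,F]=0$. For the family $(E,a_j)$, these are the changes of frame. We call a family *Hermitian* if $y_{\bar j}=y_j^\dagger$ for all $j$.

We allow any positive weights with $\gamma_{\bar j}=e^{-\beta\omega_j}\gamma_j$, including the case $\beta=0$. With $\chi=e^{-\beta F}/{\rm tr}\,e^{-\beta F}$, define $\langle x,y\rangle={\rm tr}(\chi x^\dagger y)$. The Hilbert-Schmidt norm is $\|\cdot\|_2$. If $[F,y]=-\omega_jy$, then

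$$y\chi=e^{-\beta\omega_j}\chi y,\qquad\gamma_j\langle x,y\rangle=\gamma_{\bar j}\langle y^\dagger,x^\dagger\rangle.\tag{S1}$$

We split $y_j=p_j+iq_j$, where

$$p_j=\frac{y_j+y_{\bar j}^\dagger}2,\qquad q_j=\frac{y_j-y_{\bar j}^\dagger}{2i}.$$

Then $p_{\bar j}=p_j^\dagger$ and $q_{\bar j}=q_j^\dagger$.

Irreducibility of $(E,a_j)$ implies that the $a_j$ alone are irreducible. To see this, let $V$ be invariant under all $a_j$. Let $V'$ be spanned by the highest-energy components of the nonzero vectors of $V$. Gaussian elimination gives $\dim V'=\dim V$, and $V'$ is invariant under $E$. It is also invariant under $a_j$, which sends the highest component of $v$ to zero or to the highest component of $a_jv$. Hence $\dim V$ is $0$ or $d$.

Under BTE we write $\rho_{\rm s}=RcR^{-1}$. The transpose of the generator under the pairing ${\rm tr}(Oc)$ has the same spectrum as the generator, and is

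$$\mathcal B[O]=i[E,O]+\mathcal D[O],\qquad\mathcal D[O]=\sum_j\gamma_j\Big(a_{\bar j}Oa_j-\tfrac12\{a_{\bar j}a_j,O\}\Big).\tag{S2}$$

The two terms of $\mathcal B$ commute, and the first has imaginary spectrum. An eigenvalue of $\mathcal D$ with positive real part therefore gives a growing mode. The trace is conserved because $\mathcal B[1]=0$. The state $c=\chi$ is stationary because Eq. (S1) gives $\sum_j\gamma_ja_j\chi a_{\bar j}=\chi\sum_j\gamma_ja_{\bar j}a_j$.

### II. Boltzmann right-eigenstate statistics

In this section we prove Eqs. (9) and (10) and the equivalence of (i)–(iii). With $\rho_{\rm s}=RcR^\dagger$, Eq. (3) becomes $\dot c=\mathcal R[c]$, where

$$\mathcal R[c]=\sum_j\gamma_ja_jca_j^\dagger-Kc-cK^\dagger,\qquad K=iE+\tfrac12\sum_j\gamma_ja_{\bar j}a_j.$$

**Convergence.** Let $\psi\ne0$ and $t>0$. The Dyson series expresses $\langle\phi|e^{t\mathcal R}[|\psi\rangle\langle\psi|]|\phi\rangle$ as a positively weighted sum of integrals of

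$$\big|\langle\phi|e^{-K(t-t_k)}a_{j_k}e^{-K(t_k-t_{k-1})}\cdots a_{j_1}e^{-Kt_1}|\psi\rangle\big|^2$$

over $0\le t_1\le\dots\le t_k\le t$. If the sum vanishes, every integrand vanishes by continuity. Setting all $t_i=0$ shows that $\langle\phi|e^{-Kt}$ annihilates every vector $a_{j_k}\cdots a_{j_1}\psi$ with $k\ge0$. These span the whole space by Sec. I, so $\phi=0$. Thus $e^{t\mathcal R}$ maps nonzero positive semidefinite matrices to positive definite ones.

For such a map, the Perron-Frobenius theorem [12] states that the spectral radius is an algebraically simple eigenvalue, that all other eigenvalues have smaller modulus, and that its left and right eigenvectors are positive definite. Apply this to $e^{\mathcal R}$. Since $\mathcal R$ preserves Hermiticity, it has a simple real eigenvalue $\lambda$, and all its other eigenvalues have smaller real part. With suitably normalized eigenvectors $\xi,\sigma>0$,

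$$e^{-\lambda t}e^{t\mathcal R}[c]\to{\rm tr}(\xi c)\,\sigma\tag{S3}$$

exponentially fast for every matrix $c$.

The map $\mathcal R$ commutes with $c\mapsto e^{iEs}ce^{-iEs}$, so simplicity gives $[\sigma,E]=0$. Therefore $R_\beta=R\sigma^{1/2}\chi^{-1/2}$ is a frame, and in this frame the eigenvector is $\chi$. This proves Eq. (9).

**Growth rate.** Take the trace of $\mathcal R[\chi]=\lambda\chi$ and use $a_j^\dagger-a_{\bar j}=-2iq_j^\dagger$:

$$\lambda=\sum_j\gamma_j\,{\rm Re\,tr}\big[\chi(a_j^\dagger-a_{\bar j})a_j\big]=2\sum_j\gamma_j\langle q_j,q_j\rangle+2\,{\rm Im}\sum_j\gamma_j\langle q_j,p_j\rangle.$$

By Eq. (S1), $\gamma_j\langle q_j,p_j\rangle=\gamma_{\bar j}\langle p_{\bar j},q_{\bar j}\rangle$, so the last sum is real. This proves Eq. (10). A bounded trace forces $\lambda=0$ and hence all $q_j=0$, so (iii) implies (i).

**Consequences of (i).** In any frame, Eq. (S1) gives

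$$\mathcal R[\chi]=\chi\sum_j\gamma_ju_j,\qquad u_j=a_{\bar j}a_{\bar j}^\dagger-\tfrac12\big(a_{\bar j}a_j+a_j^\dagger a_{\bar j}^\dagger\big).\tag{S4}$$

If Eq. (5) holds, all $u_j$ vanish and $\mathcal R[\chi]=0$. Equation (S3) then forces $\lambda=0$ and $\sigma\propto\chi$ at every temperature. This gives (ii) and (iii). In this frame the BTE generator coincides with $\mathcal R$, so Eq. (S3) also gives relaxation to BBS.

**Statement (ii) implies (i).** In the fixed frame, Eq. (S4) gives $\sum_j\gamma_ju_j=\lambda(\beta)\,1$ on an interval of $\beta$. For $\omega>0$, put $U_{\pm\omega}=\sum_\ell I_\ell(\omega)u_{(\ell,\pm\omega)}$. These matrices are independent of $\beta$, and

$$\sum_{\omega>0}U_\omega+\sum_{\omega>0}\frac{U_\omega+U_{-\omega}}{e^{\beta\omega}-1}=\lambda(\beta)\,1.$$

The functions $1$ and $(e^{\beta\omega}-1)^{-1}$ are linearly independent on any interval, because they are analytic for $\beta>0$ and have distinct decay rates as $\beta\to\infty$. Taking traceless parts shows that $\sum_{\omega>0}U_\omega$ and each $U_\omega+U_{-\omega}$ are scalars. Hence $\sum_{\omega>0}U_{-\omega}$ is a scalar too.

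For $\omega_j>0$, both $a_j$ and $a_{\bar j}^\dagger$ lower the energy, so $u_j$ annihilates a lowest-energy vector. For $\omega_j<0$, $u_j$ likewise annihilates a highest-energy vector. Both scalar sums are therefore zero. Adding their traces gives

$$0=\sum_{\omega>0}{\rm tr}(U_\omega+U_{-\omega})=\sum_{\ell,\,\omega>0}I_\ell(\omega)\,\big\|a_{(\ell,\omega)}-a_{(\ell,-\omega)}^\dagger\big\|_2^2.$$

This is Eq. (5) in the same frame.

### III. Construction of the probe

If (i) holds, the joint jump operators of the copies and the probe also satisfy Eq. (5). The joint generator is then similar to an ordinary GKSL generator and has no growing mode. Thus (i) implies (iv) and (v).

The converses rest on the following lemma. Its first step is matrix balancing in the manner of Osborne and of Kempf and Ness [13]. Generators with different operators on the two sides, as in Eq. (S5), also occur in quantum parameter estimation [14].

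**Lemma.** *Let $(F,y_j)$ be an irreducible family on $W$ that is not Hermitian in any gauge, and fix weights as in Sec. I. Then there are a Hermitian family $(F',b_j)$ on $W\oplus W$, a nonzero linear map $\Psi:W\oplus W\to W$, and $\mu>0$ such that*

$$\mathcal M[\Psi]\equiv\sum_j\gamma_j\Big(y_{\bar j}\Psi b_j-\tfrac12y_{\bar j}y_j\Psi-\tfrac12\Psi b_{\bar j}b_j\Big)=\mu\Psi.\tag{S5}$$

*Proof.* We may change the gauge freely, since this only replaces $\Psi$ by $S^{-1}\Psi$. Let $\mathcal Z$ be the real space of Hermitian matrices commuting with $F$, with inner product ${\rm tr}(\chi ZZ')$. It contains

$$Q=\sum_j\gamma_jq_j^\dagger q_j\ge0,\qquad D=\sum_j\gamma_j\big(y_{\bar j}y_{\bar j}^\dagger-y_j^\dagger y_j\big).$$

*Step 1: a gauge with $D=0$.* The function $\Phi=\sum_j\gamma_j\langle y_j,y_j\rangle$ attains its infimum over gauges. Indeed, take a minimizing sequence with $\|S_k\|_2=1$. The matrices $S_k^{-1}y_jS_k$ are bounded. Along a subsequence, $S_k\to S\ne0$ and $S_k^{-1}y_jS_k\to y_j'$. Then $y_jS=Sy_j'$ and $FS=SF$, so the range of $S$ is invariant. By irreducibility $S$ is invertible.

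For $Z\in\mathcal Z$, Eq. (S1) gives

$${\rm tr}(\chi ZD)=-\sum_j\gamma_j\langle y_j,[y_j,Z]\rangle.\tag{S6}$$

Along $y_j(\epsilon)=e^{-\epsilon Z}y_je^{\epsilon Z}$ we have $\dot y_j=[y_j,Z]$, and so $\dot\Phi=-2\,{\rm tr}(\chi ZD)$. Hence $D=0$ in the minimizing gauge.

*Step 2: a gauge with $Q+D/2>0$.* Start from the gauge of Step 1. The family is not Hermitian, so $\bar Q={\rm tr}(\chi Q)>0$. For $Z'\in\mathcal Z$, the map $x\mapsto[x,Z']$ is self-adjoint for $\langle\cdot,\cdot\rangle$. Differentiating Eq. (S6) along $y_j(\epsilon)$ at $\epsilon=0$ therefore gives

$${\rm tr}(\chi Z'\dot D)=-2\,{\rm Re}\sum_j\gamma_j\big\langle[y_j,Z'],[y_j,Z]\big\rangle.$$

Thus $Z\mapsto\dot D$ is a symmetric map on $\mathcal Z$. Its kernel consists of the $Z$ commuting with every $y_j$, which are scalars by Schur's lemma. Its range is consequently the orthogonal complement of the identity. We can then choose $Z$ with $\dot D=2(\bar Q-Q)$. For this choice,

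$$Q(\epsilon)+\tfrac12D(\epsilon)=Q(\epsilon)+\epsilon\big(\bar Q-Q(0)\big)+O(\epsilon^2)=(1-\epsilon)Q(\epsilon)+\epsilon\bar Q+O(\epsilon^2).$$

Since $Q(\epsilon)\ge0$, this is positive definite for small $\epsilon>0$.

*Step 3: the eigenvector.* Work in the gauge of Step 2. Substituting $y_j=p_j+iq_j$ gives $D=2i\sum_j\gamma_j(q_j^\dagger p_j-p_j^\dagger q_j)$ and

$$N\equiv\sum_j\gamma_j\Big(y_{\bar j}p_j-\tfrac12y_{\bar j}y_j-\tfrac12p_{\bar j}p_j\Big)=\tfrac12Q+\tfrac14D>0.$$

Let $\mu>0$ be the smallest eigenvalue of $N$. Choose $\Omega$ larger than the spectral width of $F$, and put $j_0=(1,\Omega)$. Then $y_{j_0}=y_{\bar j_0}=0$. Define

$$F'=F\oplus(F-\Omega),\qquad G=\big[2(N-\mu)/\gamma_{j_0}\big]^{1/2},\qquad b_{j_0}(v\oplus w)=0\oplus Gv.$$

Set $b_{\bar j_0}=b_{j_0}^\dagger$, and $b_j=p_j\oplus0$ for all other $j$. Since $[G,F]=0$, this is a Hermitian family.

Take $\Psi(v\oplus w)=v$. The channels other than $j_0,\bar j_0$ satisfy $\Psi b_j=p_j\Psi$, and contribute $N\Psi$ to Eq. (S5). The channel $j_0$ contributes $-\frac12\gamma_{j_0}G^2\Psi=(\mu-N)\Psi$. The channel $\bar j_0$ contributes zero. The total is $\mu\Psi$. ∎

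From now on, suppose that (i) fails.

**Choice of $W$.** We use two representations $\pi$ on a space $V$:

- For (iv), $V$ is the space of $d\times d$ matrices with the Hilbert-Schmidt product, and $\pi(x)=[x,\cdot\,]$.
- For (v), $V=(\mathbb C^d)^{\otimes d}$, and $\pi(x)$ is the sum of $x$ over the $d$ factors.

In both cases $\pi$ preserves commutators and adjoints, and its kernel contains only scalars.

Apply Step 1 to $(E,a_j)$ with $\beta=0$ and unit weights. This gives a frame with $\sum_j[a_j,a_j^\dagger]=0$. Put $F=\pi(E)$ and $y_j=\pi(a_j)$. If $P$ is the orthogonal projector on an invariant subspace of this family, then

$$0={\rm tr}\Big(P\sum_j[y_j,y_j^\dagger]\Big)=\sum_j\|Py_j(1-P)\|_2^2.$$

So the orthogonal complement is invariant too, and $V$ is an orthogonal sum of irreducible subspaces. Some $a_j-a_{\bar j}^\dagger$ is nonzero, and it is traceless because $\omega_j\ne0$. Hence $y_j\ne y_{\bar j}^\dagger$ on some summand $W$.

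No gauge transformation on $W$ removes this difference. Write $S=e^ZU$ with $Z$ Hermitian and $U$ unitary, and let $\Phi_0(S)=\sum_j\|S^{-1}y_jS\|_2^2$, which does not depend on $U$. In an eigenbasis of $Z$, $\Phi_0(e^{\epsilon Z})$ is a nonnegative combination of real exponentials in $\epsilon$, so it is convex. Its derivative at zero vanishes because $\sum_j[y_j,y_j^\dagger]=0$ on $W$. Thus $\Phi_0(S)\ge\Phi_0(1)$. In every gauge,

$$\sum_j\|y_j-y_{\bar j}^\dagger\|_2^2=2\Phi_0-2\,{\rm Re}\sum_j{\rm tr}(y_{\bar j}y_j),$$

and the last sum is gauge invariant. The left side is therefore positive in every gauge, and the lemma applies to $W$ with any admissible weights.

**The probe.** Add to $W\oplus W$ one state $|0\rangle$, annihilated by all $b_j$, with an energy $\varepsilon_0$ outside the spectrum of $F'$. Set $H_{\rm p}=F'\oplus\varepsilon_0$ and $C_\ell=\sum_\omega b_{(\ell,\omega)}$. These operators are Hermitian, and the jump operators are the $b_j$. Let $|k\rangle$ be an orthonormal basis of $W\oplus W$.

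**Failure of (v).** Fix any temperature and apply the lemma with the rates of Eq. (1). The joint jump operators are $\hat a_j=y_j\otimes1+1\otimes b_j$. The totally antisymmetric state $|s\rangle\in V$ obeys $\pi(x)|s\rangle={\rm tr}(x)|s\rangle$, so $\langle s|y_j=0$. Define

$$O_\Psi=\sum_k\Psi|k\rangle\langle s|\otimes|0\rangle\langle k|.$$

Then $\hat a_jO_\Psi=O_{y_j\Psi}$ and $O_\Psi\hat a_j=O_{\Psi b_j}$. The joint dissipator of Eq. (S2) therefore maps $O_\Psi$ to $O_{\mathcal M[\Psi]}=\mu O_\Psi$.

**Failure of (iv).** As $\beta\to0$, $\beta\gamma_j$ tends to $g_j=I_\ell(|\omega|)/|\omega|=g_{\bar j}$. Apply the lemma with the weights $g_j$ and $\beta=0$. With $\hat a_j=a_j\otimes1+1\otimes b_j$, the joint dissipator satisfies

$$\lim_{\beta\to0}\beta\,\mathcal D[O]=-\tfrac12\sum_jg_j\big[\hat a_{\bar j},[\hat a_j,O]\big].\tag{S7}$$

Now each $\Psi|k\rangle$ is a $d\times d$ matrix, and we put $O_\Psi=\sum_k(\Psi|k\rangle)\otimes|0\rangle\langle k|$. Then $[\hat a_j,O_\Psi]=O_{y_j\Psi-\Psi b_j}$. Using this twice, together with $g_j=g_{\bar j}$, shows that the map (S7) sends $O_\Psi$ to $O_{\mathcal M[\Psi]}=\mu O_\Psi$. By continuity of eigenvalues, there is a growing mode for all small $\beta>0$.

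The identity matrix spans an invariant subspace of $V$, so $\dim W\le d^2-1$. The probe thus has at most $2d^2-1$ levels.

**Making the probe irreducible.** List an eigenbasis of $H_{\rm p}$, starting with $|0\rangle$ and then alternating between the two copies of $W$. Consecutive states have different energies. Let $\Theta$ be the adjacency matrix of this path, and replace $C_1$ by $C_1'=C_1+\eta\Theta$ with $\eta$ real.

The vector $|0\rangle$ is cyclic for $\Theta$. The determinant with columns $|0\rangle,C_1'|0\rangle,C_1'^2|0\rangle,\dots$ is therefore a polynomial in $\eta$ with nonzero leading coefficient. So $|0\rangle$ is cyclic for $C_1'$ for all but finitely many $\eta$.

For a Hermitian probe, the orthogonal complement of an invariant subspace is invariant. One of the two contains the non-degenerate state $|0\rangle$. Since $C_1'$ is the sum of its jump operators, that subspace is the whole space. The modified probe is thus irreducible.

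For small $\eta$, the eigenvalue with positive real part persists, both at the fixed temperature in (v) and in the limit (S7). This completes the proof of the main result.

### IV. Boltzmann biorthogonal statistics

**Sufficiency of Eq. (7).** We use the Dirichlet form associated with quantum detailed balance [15]. For $\omega_j>0$, put $\delta_j=[a_j,\cdot\,]$ and $\delta_j'=[a_j^\dagger,\cdot\,]$. By Eq. (S1), their adjoints for $\langle\cdot,\cdot\rangle$ are

$$\delta_j^*O=a_j^\dagger O-e^{-\beta\omega_j}Oa_j^\dagger,\qquad\delta_j'^*O=a_jO-e^{\beta\omega_j}Oa_j.$$

Inserting $a_{\bar j}=z_ja_j^\dagger$ in Eq. (S2) gives

$$\mathcal D=-\tfrac12\sum_{\omega_j>0}z_j\big(\gamma_j\delta_j^*\delta_j+\gamma_{\bar j}\delta_j'^*\delta_j'\big).$$

The term $i[E,\cdot\,]$ is anti-self-adjoint. Hence ${\rm Re}\langle O,\mathcal B[O]\rangle<0$ unless $O$ commutes with all $a_j$, in which case $O$ is a scalar by Sec. I. On the invariant subspace ${\rm tr}(\chi O)=0$, the norm therefore decays exponentially. Thus $e^{t\mathcal B}[O]\to{\rm tr}(\chi O)\,1$, which is relaxation to BBS.

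**Sharpness of Eq. (8).** Let the levels be non-degenerate. As $T\to0$, only the lowering channels survive. The generator of Eq. (2) becomes triangular in the basis $|m_{\rm R}\rangle\langle n_{\rm L}|$ ordered by $e_m+e_n$. Its diagonal entries are

$$-i(e_m-e_n)-\tfrac12(\Gamma_m+\Gamma_n),\qquad\Gamma_m=\sum_\ell\sum_{k<m}I_\ell(e_m-e_k)\,\kappa^\ell_{mk}.$$

If Eq. (8) holds, the entry $m=n=1$ is zero and all others have negative real part. By continuity, the stationary state BBS then attracts all states at sufficiently low temperature.

Suppose instead that ${\rm Re}\,\kappa^\ell_{mk}<0$ for some $k<m$. For fixed $m$ the frequencies $e_m-e_k$ are distinct, so a suitably peaked $I_\ell$ makes ${\rm Re}\,\Gamma_m<0$. There is then a growing mode at all sufficiently low temperatures.

If the level spacings are non-degenerate too, each nonzero $a_j$ has a single entry $\mathbb A^\ell_{mn}$. In that case $a_{\bar j}=z_ja_j^\dagger$ with $z_j=\kappa^\ell_{mn}/|\mathbb A^\ell_{mn}|^2$. So Eq. (8) implies Eq. (7), and thermalization follows at every temperature.

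### V. Models and generic couplings

**Qubit.** Since $A^2=1$, we have $\kappa=1-\mathbb A_{11}^2$. Also $\mathbb A_{11}=-(n_xh_x-in_yh_y)/\sqrt{h_x^2-h_y^2}$, which gives Eq. (11). Let $\omega$ be the gap and $\bar\gamma=\gamma(\omega)+\gamma(-\omega)$. The BTE eigenvalues are $0$, $-\bar\gamma\kappa$ and $\pm i\omega-\bar\gamma\kappa/2$.

Choose a frame with $\mathbb A_{12}=\mathbb A_{21}=\alpha$, so that $\alpha^2=\kappa$. Equation (5) holds in this frame if $\kappa>0$, and in no frame otherwise.

Now let the probe have the same gap and the coupling $b\tau^x$, with all Pauli matrices referring to the two eigenframes. The map (S7) is $-g({\rm ad}_X^2+{\rm ad}_Y^2)$, where $g=I(\omega)/\omega$, $X=(\alpha\sigma^x+b\tau^x)/2$ and $Y=(\alpha\sigma^y+b\tau^y)/2$. On $O_1=\sigma^x\tau^x+\sigma^y\tau^y$ and $O_2=\sigma^z\tau^z$, the operator ${\rm ad}_X^2+{\rm ad}_Y^2$ acts as

$$O_1\mapsto(\kappa+b^2)O_1-4\alpha b\,O_2,\qquad O_2\mapsto-2\alpha b\,O_1+2(\kappa+b^2)O_2.$$

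So the map (S7) has eigenvalues $gx$, where

$$x^2+3(\kappa+b^2)x+2(\kappa-b^2)^2=0.$$

Take $b^2={\rm Re}\,\kappa>0$ and ${\rm Im}\,\kappa\ne0$. The product of the roots is $-2({\rm Im}\,\kappa)^2<0$, and their sum has nonzero real part. Their real parts therefore have opposite signs, and one mode grows.

**Ising chain.** Let $S=\prod_\ell e^{\theta\sigma^x_\ell/2}$ with $\tanh\theta=-h_y/h_z$. Then $S^{-1}H_{\rm s}S$ is the Hermitian Ising chain in the transverse field $h_z/\cosh\theta$. Its orthonormal eigenstates $|m\rangle$ have parities $f_m=\pm1$ under $\prod_\ell\sigma^z_\ell$. We use the frame with columns $S|m\rangle$. The operators $\sigma^x_\ell$ commute with $S$, so they satisfy Eq. (5).

For the other coupling, $S^{-1}\sigma^z_\ell S=\cosh\theta\,\sigma^z_\ell+i\sinh\theta\,\sigma^y_\ell$. Between states of opposite parity this gives

$$\kappa^\ell_{mn}=-\sinh^2\!\theta\,|\langle m|\sigma^y_\ell|n\rangle|^2.$$

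On diagonal observables $o$, Eq. (S2) reads

$$\mathcal B[o]_m=\sum_{\ell,\,n\ne m}\gamma_\ell(e_m-e_n)\,\kappa^\ell_{mn}(o_n-o_m).$$

All $\kappa^\ell_{mn}$ are real, so this restriction is self-adjoint for $\langle\cdot,\cdot\rangle$. The parity $f$ has unit norm. Hence the largest eigenvalue is at least

$$\langle f,\mathcal B[f]\rangle=2\sinh^2\!\theta\sum_{\ell,\,m\ne n}\chi_m\,\gamma_\ell(e_m-e_n)\,|\langle m|\sigma^y_\ell|n\rangle|^2\ge2L\gamma_{\min}\sinh^2\!\theta.$$

Since $\sinh^2\theta=h_y^2/(h_z^2-h_y^2)$, this is Eq. (12).

**Generic couplings.** For non-degenerate levels, Eq. (5) makes every $\kappa_{mn}$ with $m\ne n$ real. The quantity ${\rm Im}\,\kappa_{mn}$ is a frame-independent real polynomial in the Hermitian matrix $A$. If it vanishes identically, then

$$\langle m_{\rm L}|A|n_{\rm R}\rangle\langle n_{\rm L}|A|m_{\rm R}\rangle=\langle n_{\rm R}|A|m_{\rm L}\rangle\langle m_{\rm R}|A|n_{\rm L}\rangle$$

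for all Hermitian $A$, and hence for all complex $A$. Unique factorization gives $|n_{\rm R}\rangle\propto|m_{\rm L}\rangle$ or $|n_{\rm R}\rangle\propto|n_{\rm L}\rangle$. The first contradicts $\langle m_{\rm L}|n_{\rm R}\rangle=0$. If the second holds for every $n$, the right eigenstates are orthogonal and $H_{\rm s}$ is Hermitian. For non-Hermitian $H_{\rm s}$, some ${\rm Im}\,\kappa_{mn}$ is therefore a nonzero polynomial, and its zero set has measure zero.

## References

[1] E. B. Davies, Commun. Math. Phys. **39**, 91 (1974).

[2] H. Spohn, Lett. Math. Phys. **2**, 33 (1977).

[3] S. Singha Roy, S. Bandyopadhyay, R. Costa de Almeida, and P. Hauke, arXiv:2309.00049.

[4] G. Cipolloni and J. Kudler-Flam, Phys. Rev. B **109**, L020201 (2024).

[5] Q. Du, K. Cao, and S.-P. Kou, arXiv:2109.00425.

[6] K. Cao and S.-P. Kou, arXiv:2304.04691.

[7] F. G. Scholtz, H. B. Geyer, and F. J. W. Hahne, Ann. Phys. **213**, 74 (1992).

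[8] Y. Mao, P. Zhong, H. Lin, X. Wang, and S. Hu, Chin. Phys. Lett. **41**, 070301 (2024); arXiv:2403.18477.

[9] C. Lan, L. Ma, and H. Yang, arXiv:2606.13251.

[10] A. Siskou and V. Meden, arXiv:2611.03910.

[11] W. Pusz and S. L. Woronowicz, Commun. Math. Phys. **58**, 273 (1978).

[12] D. E. Evans and R. Høegh-Krohn, J. London Math. Soc. **17**, 345 (1978); A. Berman and R. J. Plemmons, *Nonnegative Matrices in the Mathematical Sciences* (SIAM, 1994), Chap. 1.

[13] E. E. Osborne, J. ACM **7**, 338 (1960); G. Kempf and L. Ness, Lect. Notes Math. **732**, 233 (1979).

[14] S. Gammelmark and K. Mølmer, Phys. Rev. Lett. **112**, 170401 (2014).

[15] R. Alicki, Rep. Math. Phys. **10**, 249 (1976).
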